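\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\dk}{{\mathfrak t}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mon}{\operatorname{mon}}

\begin{document}

\title[De-quantization and the embedding conjecture]{De-quantization of the coboundary symmetry and the Etingof--Henriques--Kamnitzer--Rains embedding conjecture}
\author{Claude}
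\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the holonomy Lie algebra of the real moduli space $\overline{M}_{0,n+1}({\mathbb R})$ embeds in the Drinfeld--Kohno Lie algebra by $\mu_{ijk}\mapsto[t_{ij},t_{jk}]$ for every $n$, as conjectured by Etingof, Henriques, Kamnitzer and Rains. The embedding splits over the integers, and so holds in every characteristic. The proof joins a braided algebra to a coboundary one by a one-parameter family, and constructs a basis which is constant along the family.

It follows that Drinfeld's passage from a braiding to a coboundary symmetry embeds the Malcev completion of the pure cactus group in that of the pure braid group, and likewise the pro-$p$ completions for odd $p$. It exactly doubles the degree in the augmentation filtration. We also show that the rational lower central series of the pure cactus group is determined by the large level asymptotics of the unitary coboundary symmetries of the Wess--Zumino--Witten fusion categories of type $A$.
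\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

\subsection{Historical context of the embedding conjecture}\label{history}

Drinfeld observed that the $R$-matrix of a quantized enveloping algebra has a normalization
\begin{equation}\label{Rbar}
\overline{R}=R\,(R_{21}R)^{-1/2}
\end{equation}
for which $\overline{R}_{21}\overline{R}=1$ \cite{Dr1}. The braided category of representations thereby acquires a {\it coboundary symmetry}. The group which acts on $n$-fold tensor products in a coboundary category is the {\it cactus group} $J_n$ of Henriques and Kamnitzer \cite{HK}. It maps onto the symmetric group $S_n$. The kernel is the pure cactus group $PJ_n$, which is the fundamental group of the real locus $\overline{M}_{0,n+1}({\mathbb R})$ of the moduli space of stable rational curves \cite{Dev, DJS}.

The matrix $\overline{R}$ has since appeared in quite different settings. Wenzl used it to make the quantum group fusion categories unitary \cite{Wenzl}. Kamnitzer and Tingley related it to the crystal commutor \cite{KT}. Ciamprone, Giannone and Pinzari based on it their construction of unitary coboundary weak Hopf algebras for the Wess--Zumino--Witten (WZW) models \cite{CGP}.

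Formula (\ref{Rbar}) has a universal form, a homomorphism $D$ from $PJ_n$ to the Malcev completion of the pure braid group $P_n$ \cite{EHKR}, see also \cite{Sav}. Both groups have infinitesimal counterparts. For $P_n$ this is the Drinfeld--Kohno Lie algebra $\dk(n)$ \cite{Kohno, Dr2}, with generators $t_{ij}=t_{ji}$, $i\neq j$, and relations
\begin{equation}\label{DK}
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0.
\end{equation}
For $PJ_n$ it was found by Etingof, Henriques, Kamnitzer and Rains \cite{EHKR} when they computed the rational cohomology ring of $\overline{M}_{0,n+1}({\mathbb R})$. It is the Lie algebra $L(n)$ with generators $\mu_{ijk}$, antisymmetric in three distinct indices, and relations
\begin{align}
[\mu_{ijk},\mu_{lmr}]&=0,\label{R1}\\
[\mu_{ijk},\mu_{lmi}+\mu_{lmj}+\mu_{lmk}]&=0.\label{R2}
\end{align}
Indices run from $1$ to $n$. Throughout the paper, different letters in a defining relation stand for different indices. We regard both Lie algebras as defined over $\Z$. In \cite{EHKR}, $L(n)$ and $PJ_n$ are denoted by $L_{n+1}$ and $\Gamma_{n+1}$.

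Up to a constant, the leading term of $D$ is the homomorphism
\begin{equation}\label{xi}
\xi: L(n)\to\dk(n),\qquad \mu_{ijk}\mapsto[t_{ij},t_{jk}].
\end{equation}
Sect.~3 of \cite{EHKR} proposes a series of conjectures, to the effect that $PJ_n$ and $L(n)$ behave like $P_n$ and $\dk(n)$, and that $\xi$ is injective.

The closest earlier work is that of Khoroshkin and Willwacher \cite{KW}. Using graph complexes, they proved that the rational cohomology ring is Koszul, that the moduli space is a rational $K(\pi,1)$, and that $L(n)\otimes\Q$ is the graded Lie algebra of the lower central series of $PJ_n$. This determines the size of $L(n)\otimes\Q$, but not the size of its image in $\dk(n)\otimes\Q$. To our knowledge, injectivity of $\xi$ has remained open. One difficulty is that $\xi$ takes generators to commutators, so that it induces zero on abelianizations and is not seen by quadratic duality.

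\subsection{Overview of the approach}\label{overview}

Our strategy resembles that of \cite{CGP}. There a braided structure is compared with a classical one through its coboundary matrix. The comparison is made along Wenzl's de-quantization curve, on which a fixed basis remains a basis, and it is reduced to tensoring with one generating object at a time. We work with the universal algebras, adding one strand at a time. Our curve is algebraic and has to be constructed from the start. The curve and the unitary structures of \cite{Wenzl, CGP} themselves enter in the last section.

Suppose that the embedding is known for a set $S$ of strands, and add a strand $0$. We adjoin to the coboundary generators $\mu_{ijk}$ elements $x_i$, $i\in S$, which play the role of $t_{i0}$, and we impose
$$[x_i,x_j]=\hbar\,\mu_{i0j}.$$
At $\hbar=1$ the resulting algebra maps onto a subalgebra of the enveloping algebra of the Drinfeld--Kohno Lie algebra, and the size of this subalgebra is known by induction. At $\hbar=0$ the $x_i$ commute, and the coboundary algebra for $S\cup\{0\}$ is a retract. We find a spanning set at $\hbar=0$, indexed by the paths in a finite graph, and we count it. The upper bound at one end of the curve equals the lower bound at the other. The spanning set is therefore a basis everywhere, and the embedding follows.

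The argument draws on three ideas. The family is a universal form of Drinfeld's double of a Lie quasi-bialgebra \cite{Dr1}, see Remark \ref{double}. The recursion behind the spanning set was suggested by the basic triangle forests of \cite{EHKR}. It is organized as a dual version of a Koszul filtration in the sense of Conca, Trung and Valla \cite{CTV}. No Koszulness theorem is used.

\subsection{The problems considered in this paper}\label{problems}

The main problem is the conjecture recalled above.

\begin{problem}\label{problem1} (Sect.~3 in \cite{EHKR})
{\it Show that $\xi: L(n)\otimes\Q\to\dk(n)\otimes\Q$ is injective for all $n$.}
\end{problem}

The second problem is its counterpart for the completed groups.

\begin{problem}\label{problem2}
{\it Does $D$ induce an embedding of Malcev completions, and of pro-$p$ completions for odd $p$? Does every finite type invariant of pure cacti come from a finite type invariant of pure braids?}
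\end{problem}

These problems differ from the question whether $D$ is injective on the discrete group, which we do not address. An injective homomorphism need not stay injective after completion, as an embedding of $\Z^2$ in $\Z_p$ shows.

\section{Main results}\label{main}

\subsection{The embedding theorem}

Let $U(n)$ and $\A(n)$ be the enveloping rings of $L(n)$ and $\dk(n)$. We grade them by {\it weight}, giving $t_{ij}$ weight $1$ and $\mu_{ijk}$ weight $2$. We set
$$d_n(z)=\prod_{j=1}^{n-1}\bigl(1-(n-2j)z\bigr).$$
The following result solves Problem \ref{problem1}, in an integral form.

\begin{thm}\label{embedding}
Let $n\geq1$.
\begin{itemize}
\item[(a)] The homomorphism $\xi: U(n)\to\A(n)$ is injective, and its image is a direct summand of the graded abelian group $\A(n)$. The group $U(n)$ is free, with Hilbert series $1/d_n(z)$.
\item[(b)] The homomorphism $\xi: L(n)\to\dk(n)$ is injective, and its image is a direct summand of the graded abelian group $\dk(n)$.
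\end{itemize}
In particular, both maps remain injective after tensoring with any commutative ring.
\end{thm}

Over $\Q$ the formula for the Hilbert series is due to \cite{KW}. We include it because it is part of our induction. The proof also gives an explicit monomial basis of $U(n)$, see Theorem \ref{flat}.

\subsection{Completions of the pure cactus group}

Let $K$ be a commutative ring in which $2$ is invertible. Let $J\subset K[PJ_n]$ and $I\subset K[P_n]$ be the augmentation ideals. The map $D$, recalled in Sect.~\ref{groups}, takes $K[PJ_n]$ to the $I$-adic completion of $K[P_n]$. The next result solves Problem \ref{problem2}.

\begin{thm}\label{completions}
With the above notation, the following hold.
\begin{itemize}
\item[(a)] For every $k\geq0$, $D$ induces a split injection of $K$-modules
$$K[PJ_n]/J^{k+1}\to K[P_n]/I^{2k+1}.$$
An element of $J$-adic order $k$ is taken to an element of $I$-adic order exactly $2k$.
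\item[(b)] $D$ embeds the Malcev completion of $PJ_n$ in that of $P_n$. For every odd prime $p$, it embeds the pro-$p$ completion of $PJ_n$ in that of $P_n$.
\end{itemize}
\end{thm}

By (a), every $K$-valued invariant of pure cacti of order at most $k$ is the pull-back of a Vassiliev invariant of pure braids of order at most $2k$.

\subsection{The lower central series and the WZW fusion categories}

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be dominant integral weights of $\mathfrak{sl}_N$, and let $q=e^{i\pi/\ell}$. Assume that the integer $\ell$ is so large that $\lambda_1+\dots+\lambda_n$ lies in the open Weyl alcove. Then the fusion product of the Weyl modules $V_{\lambda_i}(q)$ is their full tensor product. The coboundary symmetry defines a representation $\rho_{\ell,\lambda}$ of $PJ_n$ on this space, unitary for Wenzl's inner product \cite{Wenzl, CGP}. Let $PJ_n^{(k)}$ be the subgroup of elements having a positive power in the $k$-th term of the lower central series of $PJ_n$.

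\begin{thm}\label{wzw}
An element $g\in PJ_n$ lies in $PJ_n^{(k)}$ if and only if
$$\|\rho_{\ell,\lambda}(g)-1\|=O(\ell^{-2k}),\qquad \ell\to\infty,$$
for all $N$ and $\lambda$. If $g\in PJ_n^{(k)}\setminus PJ_n^{(k+1)}$ and $N>2k$, then there is a $\lambda$ for which $\ell^{2k}\|\rho_{\ell,\lambda}(g)-1\|$ has a finite nonzero limit.
\end{thm}

\section{Outline of the paper}\label{outline}

Sect.~\ref{prelim} recalls the structure of the Drinfeld--Kohno algebra. In Sect.~\ref{family} we introduce the one-parameter family and prove the main computational step, Lemma \ref{singular}, which concerns the fibre at $\hbar=0$. In Sect.~\ref{paths} we derive a spanning set and count it. Sect.~\ref{proof} compares the two ends of the family and proves Theorem \ref{embedding}.

The rest of the paper contains the applications. In Sect.~\ref{groups} we compute the leading term of $D$ and prove Theorem \ref{completions}. In Sect.~\ref{quantum} we follow the coboundary symmetry along Wenzl's curve and prove Theorem \ref{wzw}.

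\section{Preliminaries on the Drinfeld--Kohno algebra, the map $\xi$}\label{prelim}

We let the indices run over any finite set $S$, and write $L(S)$, $U(S)$, $\dk(S)$, $\A(S)$ accordingly. We assume $0\notin S$ and set $S_+=S\cup\{0\}$. The following facts are classical, see \cite{Kohno, FR, Dr2}, and \cite{Pap} for the integral form of (b).

\begin{thm}\label{classical}
\begin{itemize}
\item[(a)] The Lie ring $\dk(S_+)$ is the semidirect product of $\dk(S)$ with the free Lie ring on the $t_{i0}$, $i\in S$. In particular these elements generate a free associative subring $T\subset\A(S_+)$, and multiplication is an isomorphism of abelian groups
$$T\otimes\A(S)\to\A(S_+).$$
\item[(b)] The graded ring associated to the filtration of $\Z[P_n]$ by the powers of the augmentation ideal is $\A(n)$. Here $t_{ij}$ is the class of $a_{ij}-1$, with $a_{ij}$ the standard generator of $P_n$.
\end{itemize}
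\end{thm}

By (a), $\dk(S)$ and $\A(S)$ are free of finite rank in each weight. It follows that (b) holds over every commutative ring of coefficients.

\begin{lemma}\label{tau}
The elements $\tau_{ijk}=[t_{ij},t_{jk}]$ are antisymmetric in $i,j,k$. If $B$ is a set of indices and $l,m\notin B$ are distinct, then
$$\sum_{i\in B}t_{mi}\qquad\text{and}\qquad\sum_{i\in B}\tau_{lmi}$$
commute with $t_{jk}$ for all distinct $j,k\in B$. In particular, $\xi$ is well defined.
\end{lemma}

\begin{proof}
By (\ref{DK}), $t_{ij}+t_{jk}+t_{ki}$ commutes with each of its summands. Hence $\tau_{ijk}=\tau_{jki}$, and clearly $\tau_{kji}=-\tau_{ijk}$. The assertion on the first sum is immediate from (\ref{DK}). The second sum is the commutator of $t_{lm}$ with the first, and $t_{lm}$ also commutes with $t_{jk}$. The case $B=\{i,j,k\}$ shows that the $\tau$'s satisfy (\ref{R2}), and (\ref{R1}) is clear.
\end{proof}

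\section{The de-quantization family $M(S)$, singular vectors}\label{family}

Fix a finite set $S$ with $n\geq1$ elements.

\begin{defn}\label{defM}
Let $M(S)$ be the unital associative $\Z[\hbar]$-algebra with the following presentation. The generators are the $x_i$, $i\in S$, and the antisymmetric symbols $\mu_{ijk}$, $i,j,k\in S_+$. The relations are (\ref{R1}) and (\ref{R2}) with indices in $S_+$, together with
\begin{align}
[x_i,x_j]&=\hbar\,\mu_{i0j},\label{X1}\\
[x_i,\mu_{jkl}]&=0,\label{X2}\\
[x_i,\mu_{jki}+\mu_{jk0}]&=0,\label{X3}\\
[x_i+x_j+x_k,\mu_{ijk}]&=0,\label{X4}
\end{align}
for distinct $i,j,k,l\in S$. We denote by $M_0$ and $M_1$ the specializations of $M(S)$ at $\hbar=0$ and $\hbar=1$.
\end{defn}

The algebra $M(S)$ has two gradings. The {\it weights} of $x_i$, $\mu_{ijk}$, $\hbar$ are $1$, $2$, $0$, and their {\it degrees} are $1$, $0$, $2$. The weight grading passes to both specializations.

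\begin{rem}\label{double}
The relations have the following origin, which is not needed in the proofs. Let $\g$ be a Lie algebra with an invariant element $\varphi\in\Lambda^3\g$. Then $\mu_{ijk}$ acts on a tensor product of $\g$-modules as $\varphi$ placed in the factors $i,j,k$. Drinfeld's double of $(\g,\hbar\varphi)$ is a Lie algebra $\g\oplus\g^*$ in which the bracket of two elements of $\g^*$ is given by $\hbar\varphi$ \cite{Dr1}. One may think of the strand $0$ as carrying a module over the double, and of $x_i$ as the canonical element of $\g\otimes\g^*$ in the factors $i$ and $0$. At $\hbar=0$ the double contracts to $\g\ltimes\g^*$.
\end{rem}

We first describe the two ends of the family.

\begin{prop}\label{ends}
\begin{itemize}
\item[(a)] The quotient of $M_0$ by the two-sided ideal generated by the $x_i$ is $U(S_+)$.
\item[(b)] There is a weight preserving ring homomorphism
$$\pi: M_1\to\A(S_+),\qquad x_i\mapsto t_{i0},\qquad\mu_{ijk}\mapsto\tau_{ijk}.$$
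Its image is the subgroup $E$ spanned by the products in $T\cdot\xi(U(S))$.
\end{itemize}
\end{prop}

\begin{proof}
(a) At $\hbar=0$, every term of (\ref{X1})--(\ref{X4}) contains some $x_i$.

(b) Relation (\ref{X1}) becomes the definition of $\tau_{i0j}$, and (\ref{X2}) is clear. Relation (\ref{X3}) follows from Lemma \ref{tau}, applied to the second sum with $B=\{i,0\}$. Relation (\ref{X4}) follows from the same lemma, applied to the first sum with $B=\{i,j,k\}$ and $m=0$.

The image of $\pi$ contains $E$. By (\ref{DK}), commutation with $t_{ij}$ preserves $T$ for $i,j\in S$. The same then holds for $\tau_{ijk}$ with $i,j,k\in S$, so $E$ is a subring. It contains these $\tau_{ijk}$, the $t_{i0}$, and the $\tau_{i0j}=[t_{i0},t_{j0}]$. Hence it contains the image of $\pi$.
\end{proof}

\begin{defn}\label{inert}
Let $A\subset S_+$ be a subset containing $0$. The following generators are called {\it inert for $A$}:
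\begin{itemize}
\item[(a)] the $x_i$ with $i\notin A$;
\item[(b)] the $\mu_{ijk}$ having at most one index in $A$.
\end{itemize}
A vector in a left $M_0$-module is called {\it $A$-singular} if it is annihilated by all the generators which are inert for $A$.
\end{defn}

Every generator is inert for $\{0\}$, and none is inert for $S_+$. If $A\subset B$, a generator which is inert for $B$ is inert for $A$.

\begin{lemma}\label{singular}
Let $v$ be an $A$-singular vector and let $b\in A\setminus\{0\}$.
\begin{itemize}
\item[(a)] The vector $x_bv$ is $A$-singular.
\item[(b)] If $a\in A\setminus\{b\}$ and $k\in S_+\setminus A$, then $\mu_{abk}v$ is $(A\cup\{k\})$-singular.
\end{itemize}
\end{lemma}

\begin{proof}
We repeatedly use that $[f,g]=0$ and $fv=0$ imply $fgv=0$. Note that an index outside $A$ lies in $S$.

(a) For $i\notin A$, the element $x_i$ annihilates $v$ and commutes with $x_b$, because $\hbar=0$. Any other inert generator is, up to sign, $\mu_{lmc}$ with $l,m\notin A$. There are three cases.

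If $c\neq b,0$, then $\mu_{lmc}$ commutes with $x_b$ by (\ref{X2}).

If $c=b$, write $x_bv=(x_l+x_m+x_b)v$ and apply (\ref{X4}).

If $c=0$, note that $\mu_{lmb}+\mu_{lm0}$ annihilates $v$, and commutes with $x_b$ by (\ref{X3}). Thus it annihilates $x_bv$. So does $\mu_{lmb}$ by the previous case, and therefore so does $\mu_{lm0}$.

(b) Set $B=A\cup\{k\}$ and $u=\mu_{abk}v$. Let $i\notin B$. If $a\neq0$, then $x_iu=0$ by (\ref{X2}). If $a=0$, then
$$u=(\mu_{bk0}+\mu_{bki})v,$$
since $\mu_{bki}$ is inert for $A$. Thus $x_iu=0$ by (\ref{X3}).

It remains to consider $\mu_{lmc}$ with $l,m\notin B$. All these elements annihilate $v$. There are four cases.

If $c\notin\{a,b,k\}$, apply (\ref{R1}).

If $c=a$, then $\mu_{bkl}$ and $\mu_{bkm}$ are inert for $A$, so that
$$u=(\mu_{bkl}+\mu_{bkm}+\mu_{bka})v.$$
The element in parentheses commutes with $\mu_{lma}$ by (\ref{R2}).

If $c=b$, argue in the same way with $u=(\mu_{kal}+\mu_{kam}+\mu_{kab})v$.

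If $c=k$, note that $\mu_{lma}+\mu_{lmb}+\mu_{lmk}$ commutes with $\mu_{abk}$ by (\ref{R2}), and hence annihilates $u$. Its first two summands annihilate $u$ by the two previous cases, so the third does too.
\end{proof}

\section{A spanning set indexed by paths, the Sylvester determinant}\label{paths}

We fix a total order on $S_+$ with least element $0$.

\begin{defn}\label{graph}
Consider the directed graph whose vertices are the subsets $A\subset S_+$ containing $0$, with the following arrows. No arrow leaves $\{0\}$. If $A\neq\{0\}$ and $b=\max A$, the arrows leaving $A$ are:
\begin{itemize}
\item[(i)] an unlabelled arrow to $A\setminus\{b\}$;
\item[(ii)] a loop, labelled $x_b$;
\item[(iii)] for each $a\in A\setminus\{b\}$ and each $k\in S_+\setminus A$, an arrow to $A\cup\{k\}$, labelled $\mu_{abk}$.
\end{itemize}
Let $W_A$ be the set of directed paths from $A$ to $\{0\}$, where repeated vertices and arrows are allowed. If $g_1,\dots,g_r$ are the labels met along $\omega\in W_A$, in this order, we set
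$$\mon(\omega)=g_r\cdots g_1.$$
The weight of $\omega$ is that of $\mon(\omega)$. We write $W=W_{S_+}$, and we denote by $W^0\subset W$ the set of paths using no arrow of type (ii).
\end{defn}

Since an unlabelled arrow decreases the cardinality, there are finitely many paths of each weight.

\begin{prop}\label{spanning}
The monomials $\mon(\omega)$, $\omega\in W$, span $M(S)$ over $\Z[\hbar]$. The monomials $\mon(\omega)$, $\omega\in W^0$, span $U(S_+)$ over $\Z$.
\end{prop}

\begin{proof}
Let $X_A$ be the quotient of $M_0$ by the left ideal generated by the generators which are inert for $A$, and let $v_A$ be the class of $1$. This module is graded by weight. For every $A$-singular vector $v$ there is a module homomorphism from $X_A$ taking $v_A$ to $v$.

We claim that the weight $e$ component of $X_A$ is spanned by the $\mon(\omega)v_A$ with $\omega\in W_A$ of weight $e$. We argue by induction on $e$, and for fixed $e$ by induction on $|A|$. For $A=\{0\}$ the module is spanned by $v_A$, and the claim holds.

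Let $A\neq\{0\}$, $b=\max A$ and $A'=A\setminus\{b\}$. Up to sign, the generators which are inert for $A'$ but not for $A$ are $x_b$ and the $\mu_{abk}$ with $a\in A'$ and $k\notin A$. Hence the kernel of the projection $X_A\to X_{A'}$ is
\begin{equation}\label{kernel}
M_0\,x_bv_A+\sum_{a\in A',\ k\notin A}M_0\,\mu_{abk}v_A.
\end{equation}
By induction on $|A|$, the paths beginning with the arrow (i) give a spanning set of the weight $e$ component of $X_{A'}$. By Lemma \ref{singular}, the first summand in (\ref{kernel}) is an image of $X_A$ with weights shifted by $1$. The other summands are images of the $X_{A\cup\{k\}}$ with weights shifted by $2$. By induction on $e$, the paths beginning with an arrow (ii) or (iii) give a spanning set of the weight $e$ component of (\ref{kernel}). This proves the claim.

Since $X_{S_+}=M_0$, the path monomials span $M(S)$ modulo $\hbar$. They are homogeneous for the degree, all degrees are nonnegative, and $\hbar$ has degree $2$. By induction on the degree, they span $M(S)$ over $\Z[\hbar]$. The last assertion follows from Prop.~\ref{ends} (a).
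\end{proof}

\begin{prop}\label{count}
The generating series of $W^0$ and $W$ with respect to the weight are respectively
$$\frac{1}{d_{n+1}(z)}\qquad\text{and}\qquad\frac{1}{(1-nz)\,d_n(z)}.$$
\end{prop}

\begin{proof}
We count each loop with a factor $y$, and each arrow of type (iii) with a factor $z^2$. If $|A|=r+1$, then $r(n-r)$ arrows of type (iii) leave $A$. Hence the generating series of $W_A$ depends only on $r$. Denoting it by $G_r\in\Z[[y,z]]$ and separating the first arrow of a path, we get
\begin{equation}\label{system}
G_0=1,\qquad (1-y)G_r=G_{r-1}+r(n-r)z^2G_{r+1},\quad 1\leq r\leq n,
\end{equation}
where the last term is absent for $r=n$.

This is a linear system for $G_1,\dots,G_n$ with matrix $(1-y)-C$ and right hand side $(1,0,\dots,0)$. The nonzero entries of $C$ are
$$C_{r+1,r}=1,\qquad C_{r,r+1}=r(n-r)z^2,\qquad 1\leq r\leq n-1.$$
Cramer's rule gives $G_n=\det\bigl((1-y)-C\bigr)^{-1}$.

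The determinant is the classical one of Sylvester. Let ${\sf e},{\sf f},{\sf h}$ be the standard basis of $\mathfrak{sl}_2$, and let $v$ be a highest weight vector of the simple module of dimension $n$. Then $C$ is the matrix of ${\sf f}+z^2{\sf e}$ in the basis $v,{\sf f}v,\dots,{\sf f}^{n-1}v$. For a nonzero complex number $z$ this element is conjugate to $z{\sf h}$. Therefore
$$G_n=\prod_{j=0}^{n-1}\frac{1}{1-y-(n-1-2j)z}.$$
For $y=0$ this is $1/d_{n+1}(z)$. For $y=z$ the denominator becomes
$$\prod_{j=0}^{n-1}\bigl(1-(n-2j)z\bigr)=(1-nz)\,d_n(z).\qedhere$$
\end{proof}

\section{Comparing the two ends of the family, proof of Theorem \ref{embedding}}\label{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
(a) We use induction on $n$. For $n=1$ both rings equal $\Z$, and $d_1=1$. Assume that the statement holds for a set $S$ with $n$ elements.

By the induction hypothesis and Theorem \ref{classical} (a), the subgroup $E$ of Prop.~\ref{ends} is isomorphic to $T\otimes U(S)$, and is a graded direct summand of $\A(S_+)$. It is free, with Hilbert series
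$$\frac{1}{1-nz}\cdot\frac{1}{d_n(z)}.$$
By Props.~\ref{ends} (b) and \ref{spanning}, the elements $\pi(\mon(\omega))$, $\omega\in W$, span $E$. By Prop.~\ref{count}, the number of paths of a given weight equals the rank of $E$ in that weight. A spanning family of $r$ elements in a free abelian group of rank $r$ is a basis. Thus the $\pi(\mon(\omega))$, $\omega\in W$, form a basis of $E$.

The monomials $\mon(\omega)$, $\omega\in W^0$, span $U(S_+)$, and $\xi$ takes them to the corresponding members $\pi(\mon(\omega))$ of this basis. It follows that they form a basis of $U(S_+)$, and that $\xi$ maps $U(S_+)$ isomorphically onto a graded direct summand of $E$, hence of $\A(S_+)$. The Hilbert series of $U(S_+)$ is $1/d_{n+1}(z)$ by Prop.~\ref{count}. This completes the induction.

(b) The canonical map from a Lie algebra over $\Z$ to its enveloping ring is injective \cite{Cartier}. By (a), $L(n)\to\dk(n)$ is therefore injective. For every prime $p$, part (a) also shows that $U(n)\otimes\F_p\to\A(n)\otimes\F_p$ is injective. By the Poincar\'e--Birkhoff--Witt theorem, so is $L(n)\otimes\F_p\to\dk(n)\otimes\F_p$. Since $\dk(n)$ is free of finite rank in each weight, the cokernel of $\xi$ is finitely generated and torsion-free in each weight. Hence the embedding splits.
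\end{proof}

We record what the proof gives for the whole family.

\begin{thm}\label{flat}
The monomials $\mon(\omega)$, $\omega\in W$, form a basis of $M(S)$ over $\Z[\hbar]$, and those with $\omega\in W^0$ form a basis of $U(S_+)$ over $\Z$. The homomorphism $\pi: M_1\to\A(S_+)$ is injective.
\end{thm}

\begin{proof}
We have seen that the monomials span, and that their images under $\pi$ are linearly independent. A linear relation among them over $\Z[\hbar]$ is a sum of relations which are homogeneous for the degree. Such a relation has the form $\sum c_\omega\hbar^{e_\omega}\mon(\omega)=0$ with $c_\omega\in\Z$. Setting $\hbar=1$ and applying $\pi$, we get $c_\omega=0$ for all $\omega$.
\end{proof}

\begin{ex}
For $S=\{1,2\}$, the ring $M_0$ is the free product of $\Z[x_1,x_2]$ with $\Z[\mu_{102}]$, while $M_1$ is free on $x_1,x_2$. Both have Hilbert series $1/(1-2z)$.

For four strands, (\ref{R1}) and (\ref{R2}) are empty. Theorem \ref{embedding} then says that the four elements $[t_{ij},t_{jk}]$, $1\leq i<j<k\leq4$, freely generate a free Lie subring of $\dk(4)$.
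\end{ex}

\begin{rem}
The map $\xi$ commutes with forgetting a strand. Over a field, the kernel of $L(n+1)\to L(n)$ therefore embeds in a free Lie algebra on $n$ generators, and is free by the Shirshov--Witt theorem. This agrees with Conjecture 3.4 in \cite{EHKR}, just as the absence of torsion in $U(n)$ and $L(n)$ agrees with Conjecture 3.3 there.
\end{rem}

\section{Square roots of full twists, completions of the pure cactus group}\label{groups}

In this section $K$ is a commutative ring in which $2$ is invertible. We assume $n\geq3$, since otherwise $PJ_n$ is trivial.

\subsection{The homomorphism $D$}

The cactus group $J_n$ has generators $s_{ij}$, $1\leq i<j\leq n$. They are involutions, $s_{ij}$ and $s_{kl}$ commute when the intervals $[i,j]$ and $[k,l]$ are disjoint, and
$$s_{ij}s_{kl}=s_{i+j-l,\,i+j-k}\,s_{ij}\qquad\text{for }[k,l]\subset[i,j].$$
The image of $s_{ij}$ in $S_n$ reverses the interval $[i,j]$.

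Let $\widehat{K[P_n]}$ be the $I$-adic completion of $K[P_n]$, and let $\widehat{I}^k$ be the closure of $I^k$. We regard it as a subring of the completion of the group algebra of the braid group $B_n$ at the ideal generated by $I$.

Every element of $1+\widehat{I}$ has a square root in $1+\widehat{I}$, given by the binomial series, whose coefficients lie in $\Z[1/2]$. Let $H_{ij}\in B_n$ be the positive half twist on the strands $i,\dots,j$. Its square is a pure braid, and we set
\begin{equation}\label{D}
D(s_{ij})=H_{ij}\,(H_{ij}^2)^{-1/2}.
\end{equation}
This is an involution, and elements attached to disjoint intervals commute. If $[k,l]\subset[i,j]$, then $H_{ij}^2$ commutes with $H_{kl}$, and $H_{ij}$ conjugates $H_{kl}$ to $H_{i+j-l,\,i+j-k}$. Since the square roots are power series, the remaining relation of $J_n$ follows. Thus (\ref{D}) defines a homomorphism, which is the one considered in \cite{EHKR}.

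For $g\in J_n$, the element $D(g)$ is a product of square roots of pure braids, times a braid having the same permutation as $g$. Hence $D(PJ_n)\subset1+\widehat{I}$. Moreover, conjugation by $D(g)$ acts on
$$\gr\widehat{K[P_n]}=\A(n)\otimes K$$
by permuting the indices according to $g$.

\subsection{The leading term of $D$}

The group $J_3$ is infinite dihedral, and $PJ_3$ is infinite cyclic with generator
$$\gamma=(s_{12}s_{13})^3=s_{12}s_{23}s_{12}s_{13}.$$
We also regard $\gamma$ as an element of $PJ_n$.

\begin{lemma}\label{leading}
We have $D(\gamma)\equiv1+\frac18\tau_{123}$ modulo $\widehat{I}^3$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\sigma_2$ be the Artin generators, and set
$$H=\sigma_1\sigma_2\sigma_1,\qquad a=\sigma_1^2,\qquad b=\sigma_2^2,\qquad c=\sigma_1\sigma_2^2\sigma_1^{-1}.$$
The braid relation gives $H^2=bca$ and $\sigma_1\sigma_2\,a\,(\sigma_1\sigma_2)^{-1}=b$. Hence
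$$D(s_{12}s_{23}s_{12})=a^{-1/2}\sigma_1\,b^{-1/2}\sigma_2\,a^{-1/2}\sigma_1=a^{-1/2}c^{-1/2}b^{-1/2}H.$$
Since $D(s_{13})=H^{-1}(H^2)^{1/2}$, we obtain
$$D(\gamma)=(b^{1/2}c^{1/2}a^{1/2})^{-1}(bca)^{1/2}.$$

Modulo $\widehat{I}^3$, logarithms and the Campbell--Hausdorff formula involve only the denominator $2$. Set $\Theta=\log a+\log b+\log c$. The leading terms of $\log a$, $\log b$, $\log c$ are $t_{12}$, $t_{23}$, $t_{13}$. By Lemma \ref{tau},
$$[t_{23},t_{13}]+[t_{23},t_{12}]+[t_{13},t_{12}]=\tau_{123}-\tau_{123}+\tau_{123}=\tau_{123}.$$
It follows that
$$\log\,(bca)^{1/2}\equiv\tfrac12\Theta+\tfrac14\tau_{123},\qquad
\log\,(b^{1/2}c^{1/2}a^{1/2})\equiv\tfrac12\Theta+\tfrac18\tau_{123}.$$
These two elements commute modulo $\widehat{I}^3$, and their difference is $\frac18\tau_{123}$.
\end{proof}

Let ${\mathcal L}(n)$ be the graded Lie ring of the lower central series of $PJ_n$, modulo its $2$-torsion. For distinct $i,j,k$, consider the circle in $\overline{M}_{0,n+1}({\mathbb R})$ along which the points $i,j,k$ move on a separate component, while the rest of the curve is fixed. It is oriented by the cyclic order of $i,j,k$. We shall use the following result from Sect.~3 of \cite{EHKR}.

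\begin{thm}\label{psi}
Sending $\mu_{ijk}$ to the homology class of this circle defines a surjective homomorphism of Lie rings $\psi: L(n)\to{\mathcal L}(n)$.
\end{thm}

The group $S_n$ permutes these classes according to their indices. The circle for $1,2,3$ is the copy of $\overline{M}_{0,4}({\mathbb R})$ which corresponds to $PJ_3\to PJ_n$. Thus $\psi(\mu_{123})=\epsilon[\gamma]$ for a sign $\epsilon$.

\subsection{Proof of Theorem \ref{completions}}

\begin{proof}
(a) Composing $\psi$ with $g\mapsto g-1$, we get a homomorphism of algebras
$$\Psi: U(n)\otimes K\to\bigoplus_{k\geq0}J^k/J^{k+1},$$
which takes weight $2k$ to $J^k/J^{k+1}$. It is surjective, because the target is generated by $J/J^2=H_1(PJ_n,K)$, and this module is spanned by the $\Psi(\mu_{ijk})$.

The map $J/J^2\to\widehat{I}/\widehat{I}^2$ induced by $D$ is $S_n$-equivariant. It annihilates $\Psi(\mu_{123})$ by Lemma \ref{leading}, so it is zero. Therefore $D(J^k)\subset\widehat{I}^{2k}$, and $D$ induces an equivariant homomorphism of algebras
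$$\gr D:\bigoplus_kJ^k/J^{k+1}\to\bigoplus_k\widehat{I}^{2k}/\widehat{I}^{2k+1}\subset\A(n)\otimes K.$$
By Lemma \ref{leading} and equivariance, $\gr D(\Psi(\mu_{ijk}))=\frac{\epsilon}{8}\tau_{ijk}$. Hence
\begin{equation}\label{grD}
\gr D\circ\Psi=(\epsilon/8)^k\,\xi\qquad\text{in weight }2k.
\end{equation}
By Theorem \ref{embedding}, $\Psi$ is an isomorphism, and each map $J^k/J^{k+1}\to I^{2k}/I^{2k+1}$ is injective with free cokernel. This proves the assertion on orders.

Now filter $K[PJ_n]/J^{k+1}$ by the $J^j$, and $K[P_n]/I^{2k+1}$ by the $I^{2j}$. The modules $I^{2j+1}/I^{2j+2}$ are free, so $D$ is injective with free cokernel on each successive quotient. It is therefore injective with free cokernel, and it splits.

(b) By (a), $D$ extends to a continuous injective homomorphism between the completed group algebras.

For $K=\Q$, the Malcev completion is the group of group-like elements of the completed group algebra \cite{Quillen}. For $K=\F_p$, the pro-$p$ completion of a finitely generated group is its closure in the completed group algebra. In both cases the square root of a pure braid lies in the completion of $P_n$, and hence so does $D(PJ_n)$. The injection of algebras then restricts to an injection of the completed groups.
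\end{proof}

\begin{rem}
Since $L(n)$ is torsion-free and $\Psi$ is injective for $K=\Q$, the map $\psi$ of Theorem \ref{psi} is an isomorphism, as expected in \cite{EHKR}. Over $\Q$ this was proved in \cite{KW}.
\end{rem}

\section{The unitary coboundary symmetry along Wenzl's curve}\label{quantum}

Let $\Omega\in\mathfrak{sl}_N\otimes\mathfrak{sl}_N$ be the Casimir tensor of the trace form. Then $t_{ij}\mapsto\Omega_{ij}$ defines an action of $\dk(n)$ on every tensor product of $n$ representations. We need the following standard consequence of the theory of generic matrices, compare \cite{BN}.

\begin{lemma}\label{separation}
Let $f\in\dk(n)\otimes\C$ be nonzero and homogeneous of weight $e\geq2$, and let $N>e$. Then $f$ acts nontrivially on some tensor product of $n$ finite dimensional simple $\mathfrak{sl}_N$-modules.
\end{lemma}

\begin{proof}
Let $m$ be least such that $f$ has nonzero image in $\dk(m)\otimes\C$ when the strands $m+1,\dots,n$ are forgotten. By Theorem \ref{classical} (a), this image is a nonzero Lie polynomial $F(t_{1m},\dots,t_{m-1,m})$.

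We first work with $\mathfrak{gl}_N$ and its Casimir tensor $\sum E_{rs}\otimes E_{sr}$. Put the trivial module on the forgotten strands, and $\C^N$ on the strand $m$. Then $f$ becomes an $N\times N$ matrix with entries in $U(\mathfrak{gl}_N)^{\otimes(m-1)}$. Its symbol of order $e$ is $F$ evaluated at $m-1$ generic matrices.

This symbol is nonzero. Indeed, choose a word $(i_1,\dots,i_e)$ having nonzero coefficient in $F$, and take as $i$-th matrix the sum of the $E_{r,r+1}$ with $i_r=i$. The $(1,e+1)$ entry of the value of $F$ is that coefficient.

The finite dimensional simple modules separate the points of $U(\mathfrak{gl}_N)$. Hence $f$ acts nontrivially for a suitable choice of such modules on the first $m-1$ strands. On simple modules, the Casimir tensors of $\mathfrak{gl}_N$ and $\mathfrak{sl}_N$ differ by scalars, and scalars do not affect a Lie polynomial of weight at least $2$.
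\end{proof}

\begin{proof}[Proof of Theorem \ref{wzw}]
Fix $N$ and $\lambda$, and write $q=e^h$, $q^{1/N}=e^{h/N}$. As in \cite{Wenzl, CGP}, we use the Kashiwara--Lusztig bases to identify each $V_{\lambda_i}(q)$ with the classical module $V_{\lambda_i}$. Let $V$ be the tensor product of the $V_{\lambda_i}$.

In these bases the $R$-matrices are holomorphic in $h$, with $R=1+O(h)$ and $R_{21}R=1+2h\Omega+O(h^2)$. Taylor expansion of the action of $P_n$ thus gives a continuous homomorphism
$$\rho:\widehat{\C[P_n]}\to\operatorname{End}(V)[[h]],$$
whose associated graded map takes $t_{ij}$ to $2h\Omega_{ij}$.

At the root of unity, the coboundary matrix is $\overline{R}=R\,\Delta(w)\,w^{-1}\otimes w^{-1}$. Here $w$ is the square root of the ribbon element which acts on $V_\nu(q)$ by $e^{-hC_\nu/2}$, and $C_\nu$ is the Casimir eigenvalue \cite{CGP}. Iterating the commutor, we see that $s_{ij}$ acts as the half twist $H_{ij}$ times the operator
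$$\Delta^{(j-i)}(w)\,(w^{-1})^{\otimes(j-i+1)}$$
on the factors $i,\dots,j$. This operator is diagonalizable, its square is the inverse of the full twist, and its eigenvalues tend to $1$ as $\ell\to\infty$. For large $\ell$ it is therefore given by the binomial series used in (\ref{D}).

Consequently, for $g\in PJ_n$ and large $\ell$, the operator $\rho_{\ell,\lambda}(g)$ is the value at $h=i\pi/\ell$ of a function which is holomorphic near $0$ and has Taylor series $\rho(D(g))$. Wenzl's inner product on $V$ is continuous along the arc from $q$ to $1$, and tends to the classical inner product. So the operator norms on $\operatorname{End}(V)$ converge as $\ell\to\infty$.

By Jennings' theorem, $g\in PJ_n^{(k)}$ if and only if $g-1\in J^k$ for $K=\Q$ \cite{Jennings}. If this holds, then $D(g)-1\in\widehat{I}^{2k}$, and $\|\rho_{\ell,\lambda}(g)-1\|=O(\ell^{-2k})$.

Assume in addition that $g\notin PJ_n^{(k+1)}$, and let $g^r$ lie in the $k$-th term of the lower central series. The class of $g-1$ in $J^k/J^{k+1}$ is nonzero, and is $1/r$ times the class of $g^r-1$. Hence it is the image under $\Psi$ of a nonzero element of $L(n)\otimes\Q$. By (\ref{grD}) and Theorem \ref{embedding}, the leading term of $D(g)-1$ is a nonzero element $f\in\dk(n)\otimes\Q$ of weight $2k$.

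For $N>2k$, Lemma \ref{separation} provides a $\lambda$ for which $f$ acts on $V$ by a nonzero operator $f(\Omega)$. Then
$$\ell^{2k}\,\|\rho_{\ell,\lambda}(g)-1\|\longrightarrow(2\pi)^{2k}\,\|f(\Omega)\|\neq0.$$
This proves the second assertion.

Finally, if $g\notin PJ_n^{(k)}$, then $g\in PJ_n^{(j)}\setminus PJ_n^{(j+1)}$ for some $j<k$. By the second assertion, the bound $O(\ell^{-2k})$ fails for suitable $N$ and $\lambda$.
\end{proof}

\end{document}
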